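\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\W}{\mathbf W}
\newcommand{\D}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
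\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Stable degenerations of fibration germs]{Stable degenerations of fibration germs: excellent bases, big classes and other polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the stable degeneration theorem for log Fano fibration germs of Han, Miao, Qi, Wang and Zhang. The base may be any excellent local $\Q$-algebra with a dualizing complex, and the anti-log canonical divisor need only be big. The weighted volume has a minimizer exactly when the germ is of Fano type, and the two-step degeneration then exists. Existence, uniqueness and finite generation also hold for generalized pairs with real coefficients, and in a local form without any Fano condition. The main tool is a numerical criterion for a valuation to be special.
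\end{abstract}
\maketitle
\tableofcontents

Throughout, schemes are excellent, are defined over $\Q$, and admit dualizing complexes.

\section{Introduction}

In K-stability, an unstable object tends to have a preferred degeneration, selected by a minimization problem. For klt singularities one minimizes Li's normalized volume \cite{Li18}. This theory was completed in \cite{Blu18,LX18,LWX21,Xu20,XZ21,XZ25} and extended to real coefficients in \cite{Zhu24}. For log Fano pairs one minimizes the $\mathbf H$-invariant \cite{HL24,BLXZ23}. Motivated by the K\"ahler--Ricci flow, Sun and Zhang \cite{SZ24} joined the two problems through the weighted volume of a Fano fibration germ. Their stable degeneration conjecture was proved by Han, Miao, Qi, Wang and Zhang \cite[Theorem 1.1]{HMQ}.

That theorem assumes that the germ is algebraic, that the polarization is $-(K_X+\D)$ for a $\Q$-divisor $\D$, and that this divisor is ample. We weaken all three assumptions.

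A \emph{fibration germ} $f\colon X\to Z\ni o$ consists of a normal local scheme $Z=\Spec\cO$ with closed point $o$, and a projective morphism from a normal integral scheme $X$ of dimension $n\ge1$ with $f_*\cO_X=\cO_Z$. We write $\fm\subset\cO$ for the maximal ideal and $k=\cO/\fm$. The germ is \emph{algebraic} if $\cO$ is the local ring of a closed point of a variety over an algebraically closed field. The general definition covers complex analytic germs (by relative GAGA), formal germs and non-closed points.

Let $\Val^*_{X,o}$ be the set of real valuations with finite log discrepancy centered in $f^{-1}(o)$. Given a big $\R$-Cartier divisor $L$, put $R_m=H^0(X,\lfloor mL\rfloor)$. For $s\in R_m$ put $v(s)=v(\dv s+mL)$, and let $\cF_v^\lambda R_m=\{s\mid v(s)\ge\lambda\}$. Define
\[
\vol(v;t)=\limsup_{m\to\infty}\frac{\ell(R_m/\cF_v^{mt}R_m)}{m^n/n!},\qquad
V(v)=\int_0^\infty e^{-t}\vol(v;t)\,dt .
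\]
The \emph{weighted volume} is $\W(v)=e^{A_{X,\D}(v)}V(v)$. In the setting of \cite{HMQ}, the functionals $\log\W$ and $\mathbf H$ have the same minimum and the same minimizer. When $L$ is a $\Q$-divisor, we write $R=\bigoplus_{m\in l\N}R_m$ with $l$ sufficiently divisible.

\begin{thm}\label{main}
Let $(X,\D)\to Z\ni o$ be a klt fibration germ with rational coefficients such that $L=-(K_X+\D)$ is big over $Z$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\inf\W>0$ on $\Val^*_{X,o}$.
\item $\W$ has a minimizer on $\Val^*_{X,o}$.
\item $(X,\D)$ is of Fano type over $Z$.
\end{enumerate}
When they hold, so do the following statements.
\begin{enumerate}[\rm(1)]
\item {\rm(Existence).} There is a quasi-monomial minimizer $v_0$.
\item {\rm(Uniqueness).} There is no other minimizer.
\item {\rm(Finite generation).} $\Gr_{v_0}R$ is a finitely generated $k$-algebra.
\item {\rm(Semistable degeneration).} Over $\bar k$, the degeneration $(X_0,\D_0,\xi_0)\to Z_0\ni o$ of the anti-canonical model induced by $v_0$ is an algebraic K-semistable polarized log Fano fibration germ.
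\item {\rm(Polystable degeneration).} The latter has a unique K-polystable special degeneration.
\end{enumerate}
\end{thm}

The first three conclusions hold for more polarizations. A \emph{generalized log Fano fibration germ} consists of a fibration germ, a resolution $\pi\colon Y\to X$, a nef $\R$-divisor $M$ on $Y$, and an $\R$-divisor $B$ on $Y$ with snc support and coefficients less than $1$, such that
\[
\pi_*B\ge0,\qquad K_Y+B+M=-\pi^*L,\qquad L\text{ is ample over }Z.
\]
Its weighted volume is $\W(v)=e^{A_{Y,B}(v)}V(v)$. This includes every klt pair $(X,\D)$ with real coefficients, polarized by any ample $L$ for which $-(K_X+\D)-L$ is nef.

\begin{thm}\label{general}
The weighted volume of a generalized log Fano fibration germ has a unique minimizer $v_0$, and $v_0$ is quasi-monomial. There is a $\Q$-divisor $\D'$ such that $(X,\D')$ is log Fano over $Z$ and $v_0$ induces a finitely generated klt degeneration of its anti-canonical ring. If $L$ is a $\Q$-divisor, then $\Gr_{v_0}R$ is finitely generated.
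\end{thm}

The nefness condition is sharp already on $\mathbb P^1$. If $\deg L=d$, then $\W(\lambda\ord_x)=\int_0^d e^{\lambda(1-t)}dt$, so for $d>2$ every point $x$ carries a different minimizer. Locally, however, no such condition is needed. Call a valuation centered at a klt singularity \emph{special} if its graded ring is finitely generated and the resulting degeneration is klt.

\begin{thm}\label{pointed}
Let $(X,\D)\to Z\ni o$ be any klt fibration germ with rational coefficients and $k=\bar k$. Let $L$ be any ample $\Q$-divisor and $x\in X$ a closed point. Among the valuations in $\Val^*_{X,o}$ whose center contains $x$, the functional $\W$ has a unique minimizer. If its center is $x$, it is quasi-monomial and special on $\cO_{X,x}$. This is the case for all sufficiently large multiples of $L$.
\end{thm}

Finite generation always comes from the next criterion. It does not assume that $u$ is quasi-monomial.

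\begin{thm}\label{criterion}
Let $o\in(Z,\D)$ be a local klt pair with rational coefficients, and write $A=A_{Z,\D}$. Let $u\in\Val^*_{Z,o}$, and let $G$ be a possibly trivial group of automorphisms of the pair fixing $u$. Assume that
\begin{enumerate}[\rm(i)]
\item $A(w)\ge A(u)$ for every valuation $w$ with $w\ge u$ on $\cO$;
\item there is $K>0$ such that $w\le\bigl(1+K(A(w)-A(u))\bigr)u$ on $\cO$ for every $G$-invariant $w\in\Val^*_{Z,o}$ with $w\ge u$.
\end{enumerate}
Then $u$ is quasi-monomial and special.
\end{thm}

Condition (ii) is a uniform version of the property of being an lc place of special complements \cite{LXZ22,XZ25,HMQ}. The equivalence in Theorem \ref{main} is analogous to Xu's theorem on K-semistable varieties with big anti-canonical class \cite{Xu23}. We do not prove (4) and (5) for generalized pairs or irrational coefficients. In Theorem \ref{pointed} we do not prove finite generation when the center is larger than $x$.

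\medskip\noindent\textbf{Outline of the proof}

\emph{Existence and uniqueness.} We make the convexity argument of \cite{XZ21,BLXZ23,HMQ} quantitative. Every minimizing sequence is then uniformly Cauchy, so neither complements nor generic limits are needed at this stage. The same estimate gives condition (ii) on the relative cone.

\emph{Finite generation.} A valuation as in Theorem \ref{criterion} minimizes a normalized volume twisted by its own valuation ideals. We approximate this problem by ordinary ones on algebraic singularities, following Conrad--de Jong \cite{CdJ02} and Gabber \cite[Expos\'e III]{ILO14}. The resulting degenerations are bounded by \cite{XZ24}, a theorem also applied to fibration germs by Fan and Wang \cite{FW26}. A degree bound for standard bases lets us pass to the limit.

\emph{Two-step degeneration.} Semistability follows by perturbing weights, as in \cite{HL24,HMQ}. The degeneration is algebraic, so (5) is a consequence of \cite{HMQ}.

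\medskip
Section \ref{s2} contains preliminaries and Section \ref{s3} the volume estimates. Section \ref{s4} treats special valuations. Minimizers are constructed in Section \ref{s5}, and the four theorems are proved in Section \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Notation and conventions}
Positivity is relative to $Z$. Projective log resolutions exist by \cite{Tem18}. We use two results of \cite{LM22} for schemes projective over $Z$. First, general members of a base point free system on a regular scheme are regular and transversal to a given snc divisor. Second, if $(X,\Theta)$ is klt and $\Theta$ is a big $\Q$-divisor, then the section ring of $K_X+\Theta$ is finitely generated.

We write $|L|_\Q=\{L+\frac1m\dv s\mid m>0,\ 0\ne s\in R_m\}$. If $H$ is ample, then $|H|_\Q$ has members on which finitely many given valuations are arbitrarily small. This has the following consequence.
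\begin{itemize}
\item[(P)] If $L_1-L_2$ is ample, then a non-strict affine inequality among $v_1(D),\dots,v_r(D)$ that holds for all $D\in|L_1|_\Q$ holds for all $D\in|L_2|_\Q$.
\end{itemize}

\subsection{Valuations}
We use the theory of \cite{JM12} on a log resolution $Y$ of a klt pair $(X,\D)$. The functions $A=A_{X,\D}$ and $A_Y$ are bounded by multiples of each other.
\begin{itemize}
\item[(V1)] For an snc divisor $E$ on $Y$, the retraction of $v$ to $(Y,E)$ is a monomial valuation with the same values on the components of $E$. The number $A(v)$ is the supremum of the log discrepancies of all such retractions. Abhyankar valuations are quasi-monomial.
\item[(V2)] For pointwise convergence on the function field, $A$ is lower semicontinuous, and the value on an ideal or an $\R$-Cartier divisor is continuous. Since $|v(g)|\le C_gA(v)$, the sets $\{A\le c\}$ of valuations centered on $X$ are compact.
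\item[(V3)] If $y$ is a closed point of the center of $v$ on $Y$, then $v\le A_Y(v)\ord_y$ on $\cO_{Y,y}$. A divisorial valuation centered at the closed point of a normal local scheme is at most a multiple of the order function of the maximal ideal \cite{Ree89}.
\item[(V4)] Choose a coefficient field of $\widehat\cO$ and let $\bar\cO=\widehat\cO\,\widehat\otimes_k\bar k$. The map $\cO\to\bar\cO$ is regular and faithfully flat. Thus the base change $\bar X$ is a klt fibration germ, and log resolutions pull back to log resolutions. By (V1), restriction from $\bar X$ to $X$ does not increase $A$. Conversely, lifting retractions and using (V2), every $v$ with $A(v)<\infty$ extends to $\bar X$ with the same log discrepancy.
\end{itemize}

\subsection{Relative cone construction}
Let $(X,\D)$ be log Fano over $Z$ with rational coefficients, and let $L=-(K_X+\D)$. Let $E$ be the zero section of $\tilde C=\Spec_X\bigoplus_{m\in l\N}\cO_X(mL)$. The pullback of $\D$ plus $(1-\frac1l)E$ is a klt boundary on $\tilde C$ with $\Q$-linearly trivial log canonical divisor. Its pushforward $\D_C$ therefore makes $C=\Spec R$ a klt pair. We localize $C$ at its vertex, the maximal ideal $\fm+R_{>0}$.

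On homogeneous elements, a valuation centered on $C$ has the form $s\mapsto v(s)+bm$ for $s\in R_m$, where $v$ is centered on $X$ and $b\ge0$. We denote the homogeneous valuation with these values by $v+b$. By (V1) and (V2),
\begin{equation}\label{cone}
A_{C,\D_C}(v+b)=A_{X,\D}(v)+b,
\end{equation}
and any other valuation with these values has log discrepancy at least as large. A valuation invariant under the scaling action of $\Q^*$ is homogeneous.

\subsection{Standard bases}
Let $\fz$ be the maximal ideal of $k[[z_1,\dots,z_N]]$. For a positive weight vector $\bw$, we write $\ini_\bw$ for the part of lowest weight. The leading monomial of a series is its smallest monomial.

\begin{lem}\label{basis}
For positive integers $N,D,e$ there is a number $D'$ with the following property. Let $J\subset k[[z]]$ be an ideal with $J\cap\fz^{r+e}\subset\fz^rJ$ for all $r$. Fix a monomial order refining a weight $\bw\in[1/D,D]^N$. Then the ideal of leading monomials of $J$, and hence $\ini_\bw J$, is generated in weights at most $D'$.
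\end{lem}

\begin{proof}
Let $M_j$ be generated by the leading monomials of $J$ of weight at most $j$, and put $\phi(j)=D(2jD+e+2)$. We claim that if $M_j=M_{\phi(j)}$, then $M_j$ contains every leading monomial of $J$.

Choose $F_i\in J$ whose leading monomials have weight at most $j$ and generate $M_j$. Dividing any $F\in J$ by the $F_i$, we reach in finitely many steps a remainder $\rho\in J$ of weight greater than $\phi(j)$. Then $\rho\in\fz^{2jD+1}J$. By Nakayama's lemma the $F_i$ generate $J$, so $\rho=\sum q_iF_i$ with each $q_i$ of weight greater than $2j$. Apply this to the S-series of two of the $F_i$. The least common multiple of their leading monomials has weight at most $2j$. So the S-series is a sum of multiples of the $F_i$ whose leading monomials all exceed that multiple. Buchberger's criterion proves the claim.

Put $j_0=1$ and $j_{r+1}=\phi(j_r)$. For each $r$ there are only finitely many possible ideals $M_{j_r}$. By K\"onig's lemma and Noetherianity, the length of a strictly increasing chain $M_{j_0}\subsetneq M_{j_1}\subsetneq\cdots$ is bounded in terms of $N,D,e$.
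\end{proof}

\begin{cor}\label{perturb}
Each positive weight vector $\bu$ has a neighborhood, depending only on $\bu$ and $e$, on which $\ini_\bw J=\ini_\bw\ini_\bu J$ for all $J$ as above.
\end{cor}

\begin{proof}
For $\bw$ near $\bu$, the orders $(\bw,\mathrm{lex})$ and $(\bu,\bw,\mathrm{lex})$ have a common initial segment containing all monomials of weight at most $D'$. By Lemma \ref{basis} they have a common standard basis $F_i$, and $\ini_\bw F_i=\ini_\bw\ini_\bu F_i$.
\end{proof}

\section{Asymptotic invariants of fibration germs}\label{s3}

\subsection{Volume functions}
Fix a resolution $\pi\colon Y\to X$.

\begin{lem}\label{volume}
Let $L$ be big and $v\in\Val^*_{X,o}$.
\begin{enumerate}[\rm(1)]
\item We have $\ell(R_m/\cF_v^\lambda R_m)\le C_v(m+\lambda)^n$ for $m\ge1$ and $\lambda\ge0$. The $\limsup$ defining $\vol(v;t)$ is a limit for all but at most one $t$.
\item We have $V(v)>0$. If $L$ is ample, then $\vol(v;t)\ge c\min\{1,t/A_Y(v)\}^n$ for $t>0$, with $c>0$ independent of $v$.
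\end{enumerate}
\end{lem}

\begin{proof}
(1) This is the semigroup argument of \cite[Theorem 4.4]{HMQ}. Extend all modules to $\bar\cO$, which preserves lengths. Choose a very ample divisor $H\ge L$ and a closed point $y\in\bar Y$. For a section $s$ of $mH$, let $\nu(s)\in\N^n$ be its leading exponent at $y$ in the degree-lexicographic order. By (V3) on the cone of $H$, every $s\in R_m$ with $|\nu(s)|>C(m+\lambda)$ lies in $\cF_v^\lambda R_m$. Since $\nu$ has one-dimensional leaves,
\[
\ell(R_m/\cF_v^\lambda R_m)=\#\bigl(\nu(R_m)\setminus\nu(\cF_v^\lambda R_m)\bigr).
\]
This gives the bound. For $\lambda=mt$, cut both sets by $|\nu|\le C'm$ with $C'$ large. They become the slices of two graded semigroups. Except for at most one $t$, each semigroup is either empty or has nonempty slices for all large $m$. So their counting functions, divided by $m^n$, converge by \cite{KK12}.

(2) Choose $q\in\N$ and a very ample divisor $H_Y$ with $q\pi^*L-H_Y$ effective, of multiplicity at most $b$ at all closed points. Then $H^0(Y,jH_Y)\subset R_{qj}$. Let $y$ be a closed point of the center of $v$. The image of $H^0(Y,jH_Y)$ in the $j$-jets at $y$ has length at least $\binom{n+j}{n}$, as one sees over $\bar k$. By (V3), an element with nonzero $j$-jet has value at most $(b+1)jA_Y(v)$ in $R_{qj}$. So $\vol(v;t)>0$ for large $t$.

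If $L$ is ample, take $j=\theta m$ and multiply by an element of $R_{m-qj}$ whose value is an arbitrarily small multiple of $m$. This gives $\vol(v;t)\ge\theta^n$ whenever $\theta<1/q$ and $\theta(b+1)A_Y(v)<t$.
\end{proof}

If $X=Z$ and $L=0$, then $\vol(v;t)=t^n\vol(v)$ and $V(v)=n!\vol(v)$. The proof above gives
\begin{equation}\label{localbound}
\vol(v)\ge\bigl((b+1)A_Y(v)\bigr)^{-n}.
\end{equation}

\subsection{Comparison of two valuations}
For $b\in\R$, the \emph{shifted valuation} $\tilde v=v+b$ takes the value $v(s)+bm$ on $s\in R_m$ and $v(D)+b$ on $D\in|L|_\Q$. We set $V(\tilde v)=e^{-b}V(v)$. Inequalities between shifted valuations are meant on $|L|_\Q$.

Let $\tilde v,\tilde w$ have nonnegative shifts. Define a measure on $\R_{\ge0}^2$ by
\[
\mu_m=\frac{n!}{m^n}\sum_{x,y}\ell\bigl(\Gr_{\tilde w}^{my}\Gr_{\tilde v}^{mx}R_m\bigr)\,\delta_{(x,y)}.
\]
By Lemma \ref{volume}, $\int e^{-x}d\mu_m\to V(\tilde v)$ and $\int e^{-y}d\mu_m\to V(\tilde w)$. Put
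\[
d(\tilde v,\tilde w)=\liminf_{m\to\infty}\int(e^{-x}-e^{-y})_+\,d\mu_m,\qquad
\gamma(\tilde v,\tilde w)=\sup_{D\in|L|_\Q}\frac{(\tilde w(D)-\tilde v(D))_+}{\tilde v(D)+1}.
\]
If $\tilde w\ge\tilde v$, then $d(\tilde v,\tilde w)=V(\tilde v)-V(\tilde w)$.

\begin{lem}\label{key}
Write $d=d(\tilde v,\tilde w)$, $\gamma=\gamma(\tilde v,\tilde w)$ and $S=V(\tilde v)+V(\tilde w)$.
\begin{enumerate}[\rm(1)]
\item If a shifted valuation $\tilde u$ satisfies $\tilde u\ge\frac12(\tilde v+\tilde w)$, then $d^2\le2S\,(S-2V(\tilde u))$.
\item We have $2^{n+2}d\ge V(\tilde v)-e^{-\gamma/2}V(\tilde w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For each $c$, choose a basis of $R_m/\fm^cR_m$ over a coefficient field, compatible with both filtrations. For large $c$ this shows that
\[
\frac{n!}{m^n}\ell(R_m/\cF_{\tilde u}^{mt}R_m)\le\mu_m\{x+y<2t\}.
\]
Hence $V(\tilde u)\le\liminf\int e^{-(x+y)/2}d\mu_m$. Now apply the Cauchy--Schwarz inequality to
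\[
e^{-x}-e^{-y}=(e^{-x/2}-e^{-y/2})(e^{-x/2}+e^{-y/2}).
\]

(2) The case $\gamma=0$ is clear. Let $\ell_m(\alpha,\beta)$ be the length of the image of $\cF_{\tilde w}^\alpha R_m$ in $R_m/\cF_{\tilde v}^\beta R_m$. It equals $\frac{m^n}{n!}\mu_m\{my\ge\alpha,\ mx<\beta\}$. Therefore
\[
Q_m(\tau):=\int(e^{-x}-e^{-y-\tau})_+\,d\mu_m
=\frac{n!}{m^{n+1}}\int_0^\infty e^{-\beta/m}\ell_m(\beta-m\tau,\beta)\,d\beta .
\]
Take $s\in R_{m_0}$ with $m_0>0$ and $h=\tilde w(s)-\tilde v(s)>0$, and put $m'=m-jm_0$. Multiplication by $s^j$ gives
\[
\ell_m\bigl(\beta+j\tilde v(s),\beta+j\tilde v(s)\bigr)\ge\ell_{m'}(\beta-jh,\beta).
\]
Since $e^{-\beta/m}\ge e^{-\beta/m'}$, we obtain
\[
Q_m(0)\ge(m'/m)^{n+1}e^{-j\tilde v(s)/m}\,Q_{m'}(jh/m').
\]
Choose $j=\lfloor m/(2\tilde v(s)+2m_0)\rfloor$. The factor in front of $Q_{m'}$ is then at least $2^{-n-2}$, and $\lim jh/m'\ge h/(2\tilde v(s)+2m_0)$. Also $Q_{m'}(\tau)\ge\int(e^{-x}-e^{-y-\tau})\,d\mu_{m'}$. Let $m\to\infty$ and take the supremum over $s$.
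\end{proof}

\section{Special valuations}\label{s4}

In this section $o\in(Z,\D=\sum a_i\D_i)$ is a local klt pair of dimension $n$ with rational coefficients. Let $I_i$ be the prime ideal of $\D_i$, and put $I_0=0$.

\subsection{Weighted presentations}
Let $v\in\Val^*_{Z,o}$, and suppose that $\Gr_v\cO$ is generated by the initial forms of $f_1,\dots,f_N\in\fm$. Put $\bw=(v(f_j))_j$. By (V3), the map $k[[z]]\to\widehat\cO$, $z_j\mapsto f_j$, is onto and $v$ is given by the quotient filtration. If $J_i$ is the preimage of $I_i\widehat\cO$, then $\Gr_v\cO=k[z]/\ini_\bw J_0$, which has dimension $n$. Conversely, such a \emph{weighted presentation} defines a valuation whenever $\ini_\bw J_0$ is prime. This valuation is Abhyankar, hence quasi-monomial. It is the smallest valuation centered at $o$ with the values $\bw$ on the $f_j$.

Put $Z_v=\Spec\Gr_v\cO$, and let $\xi_v$ be its weight valuation. Let $\D_v$ be the sum of the divisorial parts of the $\ini_\bw J_i$ with coefficients $a_i$. By Corollary \ref{perturb}, suitable nearby rational weights give the same initial ideals. Their extended Rees algebra is a flat family with central fiber $Z_v$. If $Z_v$ is normal, then $\D_v$ is the restriction of the closure of $\D$. The central fiber is prime and principal, so the log canonical divisor of the family is $\Q$-linearly trivial. For algebraic singularities, adjunction and its inversion give the following standard facts; see \cite[Lemmas 2.10 and 2.58]{LX18}.
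\begin{itemize}
\item[(R)] If $K_Z+\D$ is $\Q$-Cartier and $Z_v$ is normal, then $K_{Z_v}+\D_v$ is $\Q$-Cartier. If moreover $(Z_v,\D_v)$ is klt, then $(Z,\D)$ is klt and $A_{Z,\D}(v)=A_{Z_v,\D_v}(\xi_v)$.
\end{itemize}
We call $v$ \emph{$D$-bounded} if $\Gr_v\cO$ is generated in weights in $[1/D,D]$.

\subsection{Algebraic approximation}
In this subsection $\cO$ is complete and $k=\bar k$.

\begin{prop}\label{approx}
Let $g_1,\dots,g_r\in\cO$ be nonzero, let $\fc$ be an $\fm$-primary ideal, and let $(Y,\sum E_\alpha)$ be a log resolution of $\D+\sum\dv g_j$. For every $c\gg0$ there is an algebraic klt singularity $(Z^\dagger,\D^\dagger=\sum a_i\D_i^\dagger)$, with functions $g_j^\dagger$ and an ideal $\fc^\dagger$, having the following properties.
\begin{enumerate}[\rm(1)]
\item There is an isomorphism $\cO/\fm^c\cong\cO^\dagger/(\fm^\dagger)^c$ matching the $I_i$, the $g_j$ and $\fc$. The rings $\cO/I_i$ and $\cO^\dagger/I_i^\dagger$ have isomorphic tangent cones, and $e(\fc)=e(\fc^\dagger)$.
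\item There is a log resolution $(Y^\dagger,\sum E_\alpha^\dagger)$ agreeing with $(Y,\sum E_\alpha)$ modulo $\fm^c$. Corresponding divisors have the same log discrepancy and the same multiplicity in $g_j$ and $g_j^\dagger$.
\item We have $\hvol(Z^\dagger,\D^\dagger)\ge c_0$, where $c_0>0$ depends only on $(Z,\D)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\cO$ as a quotient of $P=k[[x_1,\dots,x_d]]$. Let $\mathfrak n=(x)$, and let $P^h$ be the henselization of $k[x]_{(x)}$. Any finite diagram of finitely presented schemes and sheaves over $P$ is defined over a finitely generated $P^h$-subalgebra $S\subset P$. We enlarge $S$ to accommodate the finitely many data, identities and isomorphisms used below. By Artin approximation \cite{Art69}, there is a $P^h$-algebra map $S\to P^h$ congruent to the inclusion modulo $\mathfrak n^c$. Denote base change along it by $\dagger$.

We use the following result \cite[Lemma 3.1 and Theorem 3.2]{CdJ02}. Let $\mathfrak q$ lie in the Jacobson radical of a Noetherian ring, and let $F_2\to F_1\to F_0$ be an exact complex of finite free modules. Then any complex congruent to it modulo a sufficiently high power of $\mathfrak q$ is exact, and the cokernels have the same $\Gr_{\mathfrak q}$. Apply this to free resolutions on affine charts of projective space over $P$, localized along the closed fiber, and use the horseshoe lemma. For $c\gg0$, finitely many prescribed exact sequences of coherent sheaves stay exact. Moreover, locally their $\Gr_{\mathfrak q}$ is unchanged for a prescribed $\mathfrak n$-primary $\mathfrak q$. This proves (1).

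It follows that $Y$ and $Y^\dagger$ have the same dimension and embedding dimension at each closed point. So $Y^\dagger$ is regular and $\sum E_\alpha^\dagger$ is snc. Both $Y^\dagger$ and each $E_\alpha^\dagger$ have connected closed fibers, so they are integral.

Let $\mathfrak d$ be the ideal of the complement of the largest open set $U\subset Z$ over which $Y\to Z$ is an isomorphism. Then $\operatorname{depth}_{\mathfrak d}\cO\ge2$ and $\operatorname{depth}_{\mathfrak d}\cO/I_i\ge1$. These are exactness conditions on Koszul complexes, so they persist. Hence $\cO^\dagger=H^0(U^\dagger,\cO_{U^\dagger})$ is a normal domain, and $Y^\dagger\to Z^\dagger$ is birational with the corresponding exceptional divisors. Also $\cO^\dagger/I_i^\dagger$ embeds in the function field of the corresponding component $E_\alpha^\dagger$, so $\D_i^\dagger$ is prime.

The scheme $Y$ is a local complete intersection in projective space over $P$. Include local equations and their transition matrices among the data. Adjunction then gives $(\omega_Y)^\dagger\cong\omega_{Y^\dagger}$. Thus the relation $K_Y+\sum(1-A(E_\alpha))E_\alpha\sim_\Q0$ persists, as do the factorizations of the $g_j$. Pushing forward shows that $(Z^\dagger,\D^\dagger)$ is klt and proves (2).

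For (3), fix once and for all a log resolution $Y_0$ of $(Z,\D)$ and an effective divisor $F$ on it with $-F$ very ample. Add these to the data. The discrepancies and the multiplicities of $F$ are preserved, so \eqref{localbound} gives a uniform bound. Finally, all the data descend from $P^h$ to an \'etale neighborhood of the origin.
\end{proof}

\begin{lem}\label{transfer}
Fix $D$ and let $c\gg0$. A $D$-bounded valuation on either of $\cO$ and $\cO^\dagger$ gives one on the other with the same degeneration $(Z_v,\D_v,\xi_v)$. The two filtrations agree in weights below $c/D$.
\end{lem}

\begin{proof}
A minimal weighted presentation has at most $\ell(\cO/\fm^{D^2+1})$ variables. Carry its generators to the other ring modulo $\fm^c$. Then $J_i+\fz^c=J_i^\dagger+\fz^c$, so the initial ideals agree in weights below $c/D$. Let $e\ge1$ bound the degrees of the relations of the tangent cones of the $\cO/I_i$. By Proposition \ref{approx}(1), Lemma \ref{basis} applies with this $e$ to both $J_i$ and $J_i^\dagger$. Thus their initial ideals are equal once $c>DD'$.
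\end{proof}

\begin{lem}\label{discrepancy}
If $v$ is special, then $A_{Z,\D}(v)=A_{Z_v,\D_v}(\xi_v)$.
\end{lem}

\begin{proof}
Apply Proposition \ref{approx} to generators $f_j$ and a resolution on which $v$ is monomial. Let $w$ be the corresponding monomial valuation on $Y^\dagger$, so that $A(w)=A(v)$. Let $v^\dagger$ be given by Lemma \ref{transfer}. We have $w(f_j^\dagger)=v(f_j)$, so $w\ge v^\dagger$. The resolutions agree modulo $\fm^c$, so the $w$-initial forms of the $f_j^\dagger$ generate an algebra of dimension $n$. The map $\Gr_{v^\dagger}\cO^\dagger\to\Gr_w\cO^\dagger$ from an $n$-dimensional domain is therefore injective. Hence $w=v^\dagger$, and (R) applies.
\end{proof}

By (V3) and (V4), Lemma \ref{discrepancy} also holds when $\cO$ is not complete.

\begin{lem}\label{limit}
Let $v_j$ be $D$-bounded special valuations, and let $u\in\Val^*_{Z,o}$. If $v_j/u\to1$ uniformly on $\fm\setminus0$, then $u$ is special.
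\end{lem}

\begin{proof}
Choose minimal generators $f^{(j)}_1,\dots,f^{(j)}_N$ for $v_j$. The values of $u$ on $\cO$ form a closed discrete monoid $\Sigma\subset\R$. After passing to a subsequence, $N$ and $\bu=(u(f_i^{(j)}))_i$ are independent of $j$. By Corollary \ref{perturb}, for large $j$ the graded ring of the presentation $(f^{(j)},\bu)$, with its boundary, degenerates to $(Z_{v_j},\D_{v_j})$. It is therefore a normal domain, and the presentation defines a valuation $u_j\le u$.

By Lemma \ref{transfer} and (R), the log canonical divisor of the degeneration of $u_j$ is $\Q$-Cartier. By (R) again, this degeneration is klt. So $u_j$ is special.

Now $u_j/u\to1$ uniformly, and $u_j$ has values in $\Sigma$. For large $j$ it follows that $u_j(g)=u(g)$ whenever $u(g)\le D+1$. In particular $u_j$ takes the values $\bu$ on $f^{(j')}$, so $u_j\ge u_{j'}$ for all large $j,j'$. The sequence is eventually constant, hence equal to $u$.
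\end{proof}

\subsection{Sums of valuations}
Here $\cO$ is again arbitrary.

\begin{lem}\label{sum}
Let $v,w$ be valuations that are nonnegative on $\cO$ and have finite log discrepancy. Then there is a valuation $u$ with $u\ge v+w$ on $\cO$ and $A(u)\le A(v)+A(w)$.
\end{lem}

\begin{proof}
By (V2), it suffices to obtain the first inequality on finitely many elements $g_j$, and the second up to an arbitrarily small error. By (V4) we may assume that $\cO$ is complete and $k=\bar k$. Retraction and Proposition \ref{approx}(2) move valuations in either direction between $Z$ and $Z^\dagger$, keeping their values on the $g_j$ and not increasing $A$. So we may assume that $Z$ is algebraic and $v,w$ are monomial. Adding small weights, we may assume that they are centered at $o$.

Let $\fa_i(v)=\{v\ge i\}$ and $\fc_m=\sum_i\fa_i(v)\cap\fa_{m-i}(w)$. By \cite[Theorem 3.11]{XZ21},
\[
\lct(\fc_\bullet)\le\lct(\fa_\bullet(v))+\lct(\fa_\bullet(w))\le A(v)+A(w).
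\]
Choose $u$ with $u(\fc_\bullet)=1$ and $A(u)$ close to $\lct(\fc_\bullet)$. Since $g^r\in\fc_{\lfloor rv(g)\rfloor+\lfloor rw(g)\rfloor}$ for all $r$, we get $u(g)\ge v(g)+w(g)$.
\end{proof}

\section{Existence of minimizers}\label{s5}

In this section $L$ is an ample $\R$-divisor.

\subsection{Minimizing sequences}
Let $\cV$ be a nonempty closed subset of $\Val^*_{X,o}$.

\begin{defi}
A lower semicontinuous function $a\colon\cV\to\R$ is \emph{admissible} if $a\ge\ep A_Y$ for some $\ep>0$, and for all $v,w\in\cV$ there is $u\in\cV$ with
\begin{equation}\label{mid}
u-a(u)\ge\tfrac12\bigl(v-a(v)\bigr)+\tfrac12\bigl(w-a(w)\bigr)\quad\text{on }|L|_\Q.
\end{equation}
\end{defi}

\begin{thm}\label{exist}
Let $a_1\le a_2\le\cdots$ be admissible, with finite pointwise limit $a$. Put $\W_j=e^{a_j}V$. Then $e^aV$ has a unique minimizer $v\in\cV$. If $\W_j(v_j)-\inf\W_j\to0$, then $(v_j+1)/(v+1)\to1$ uniformly on $|L|_\Q$.
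\end{thm}

\begin{proof}
By Lemma \ref{volume}, $\W_j\ge c\,e^{a_j}(1+a_j)^{-n}$ with $c>0$ independent of $j$. So $\inf\W_j$ increases to a limit $W_*$ with $0<W_*\le\inf e^aV$. For a sequence $v_j$ as in the statement, the numbers $a_j(v_j)$ have an upper bound $a^*$. Put $\tilde v_j=v_j+a^*-a_j(v_j)$. Then $V(\tilde v_j)\to e^{-a^*}W_*$.

For $i\le j$, apply \eqref{mid} for $a_i$ to $v_i$ and $v_j$. Since $a_i\le a_j$, we obtain $\tilde u\ge\frac12(\tilde v_i+\tilde v_j)$ with $V(\tilde u)\ge e^{-a^*}\inf\W_i$. By Lemma \ref{key}(1), both $d(\tilde v_i,\tilde v_j)$ and $d(\tilde v_j,\tilde v_i)$ tend to $0$ as $i,j\to\infty$. By Lemma \ref{key}(2), so do $\gamma(\tilde v_i,\tilde v_j)$ and $\gamma(\tilde v_j,\tilde v_i)$. The shifts $a^*-a_j(v_j)=\inf\tilde v_j$ therefore converge, and $\log(v_j+1)$ converges uniformly on $|L|_\Q$.

Every rational function is a quotient of two elements of some $R_m$. Thus $v_j$ converges pointwise to a valuation $v$, with $A_Y(v)<\infty$. Testing on $D+r\dv g$ with $r\to\infty$ shows that $v(g)>0$ for $g\in\fm$. Hence $v\in\cV$. Uniform convergence gives $V(v)\le\liminf V(v_j)$. Lower semicontinuity gives $a_i(v)\le\lim_j a_j(v_j)$ for every $i$. So $e^{a(v)}V(v)\le W_*$, and $v$ is a minimizer.

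The constant sequence at any minimizer also satisfies the hypothesis on $v_j$. Interlacing it with $v_j$ proves uniqueness.
\end{proof}

\begin{prop}\label{growth}
Let $a$ be admissible and let $v$ minimize $e^aV$. Suppose that $w\in\cV$ and $w+\beta\ge v$. Put $\delta=a(w)+\beta-a(v)$ and $K=2^{n+3}$. Then $0\le\beta\le K\delta$, and
\[
w(D)+\beta-v(D)\le K\delta\,(v(D)+1)\qquad\text{for all }D\in|L|_\Q.
\]
\end{prop}

\begin{proof}
Since $L$ is ample, $0\le\beta\le\gamma:=\gamma(v,w+\beta)$. Minimality gives $V(w+\beta)\ge e^{-\delta}V(v)$. Lemma \ref{key}(2) therefore yields
\[
\delta\ge1-e^{-\delta}\ge2^{-n-2}(1-e^{-\gamma/2}).
\]
By \eqref{mid}, there is $u+\beta'\ge\frac12(v+w+\beta)$ with $a(u)+\beta'-a(v)=\delta/2$. Iterating, we get
\[
2^{-r}\delta\ge2^{-n-2}\bigl(1-e^{-2^{-r-1}\gamma}\bigr)
\]
for all $r$. Letting $r\to\infty$ gives $\gamma\le K\delta$.
\end{proof}

\begin{lem}\label{descent}
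Let $a=A_Y-\varphi$, where $\varphi$ is a linear combination of values on divisors and on graded sequences of ideals. If $e^aV$ has a unique minimizer $\bar v$ on $\Val^*_{\bar X,o}$, then its restriction $v$ minimizes $e^aV$ on $\Val^*_{X,o}$. Moreover $\Gr_vR_m\otimes_k\bar k=\Gr_{\bar v}(R_m\otimes\bar\cO)$.
\end{lem}

\begin{proof}
The valuation $\bar v$ is fixed by $\mathrm{Gal}(\bar k/k)$. So its filtration on each $(R_m/\fm^cR_m)\otimes_k\bar k$ is defined over $k$. This proves the last assertion and gives $V(v)=V(\bar v)$. By (V4), $a(v)\le a(\bar v)$. Also by (V4), any $w$ has an extension $\bar w$ with $a(\bar w)=a(w)$, and clearly $V(\bar w)\le V(w)$.
\end{proof}

\subsection{Generalized log Fano fibration germs}\label{construction}
Consider a generalized log Fano fibration germ, and put $a=A_{Y,B}$. We approximate it by ordinary germs. Write $\pi^*L=H+F$ with $H$ ample and $F\ge0$. For a small rational $\ep>0$, choose a $\Q$-Cartier $\Q$-divisor $L'$ so close to $(1-\frac32\ep)L$ that
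\begin{equation}\label{sandwich}
(1-\ep)L-L'\quad\text{and}\quad L'-(1-2\ep)L\quad\text{are ample.}
\end{equation}
If $L$ is rational, take $L'=(1-\frac32\ep)L$. The divisor
\[
-\pi^*L'-K_Y-B-\ep F=M+\ep H+\pi^*((1-\ep)L-L')
\]
is ample. Increase $F$ slightly to $F'$, so that $B+\ep F'$ is rational and $N=-\pi^*L'-K_Y-B-\ep F'$ is still ample. We keep $F'$ below a divisor independent of $\ep$.

Choose $q$ with $qN$ very ample, and general members $\Gamma_1,\dots,\Gamma_p\in|qN|$. Put
\[
\Gamma=\frac1{pq}\sum_i\Gamma_i,\qquad \D'=\pi_*(B+\ep F'+\Gamma).
\]
Then $-(K_X+\D')\sim_\Q L'$. Since $\sum\Gamma_i$ is snc, we have $w(\Gamma)\le A_Y(w)/pq$. So for $p\ge1/\ep$,
\begin{equation}\label{Aprime}
A_{X,\D'}(w)=a(w)-\ep w(F')-w(\Gamma),\qquad (1-C\ep)a\le A_{X,\D'}\le a,
\end{equation}
with $C$ independent of $\ep$. In particular $(X,\D')$ is log Fano over $Z$.

\begin{prop}\label{admissible}
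The function $a$ is admissible on $\Val^*_{X,o}$.
\end{prop}

\begin{proof}
Only \eqref{mid} needs proof. Apply Lemma \ref{sum} to $\frac12v$ and $\frac12w$ on the cone over $(X,\D')$. By \eqref{cone} and \eqref{Aprime}, we obtain $u$ and $b\ge0$ with
\[
(1-C\ep)a(u)+b\le\tfrac12(a(v)+a(w)),\qquad u+b\ge\tfrac12(v+w)\ \text{ on }|L'|_\Q .
\]
By (P) and \eqref{sandwich}, $u+b/(1-2\ep)\ge\frac12(v+w)$ on $|L|_\Q$. Also $u(\fm)\ge\frac12v(\fm)$. Let $\ep\to0$ and use (V2).
\end{proof}

\section{Finite generation and stable degenerations}\label{s6}

\subsection{Twisted normalized volumes}
We use three theorems on algebraic klt singularities with rational coefficients. Here $\hvol=\inf A^n\vol$.
\begin{itemize}
\item[(S1)] The infimum is attained by a special valuation $v$, and $\xi_v$ computes $\hvol(Z_v,\D_v)$ \cite[Theorem 1.2]{XZ25}.
\item[(S2)] Fix the dimension and a finite set of coefficients. Log Fano cones $(Z_0,\D_0;\xi)$ form a bounded family if both $\hvol(Z_0,\D_0)$ and $\hvol(Z_0,\D_0)/(A(\xi)^n\vol(\xi))$ are bounded away from zero \cite[Theorem 1.4]{XZ24}.
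\item[(S3)] In a $\Q$-Gorenstein family of klt singularities of finite type, there is one constant $C$ such that $v\le CA(v)\ord_\fm$ for all valuations centered at the marked point of any fiber \cite[Theorem 20]{BL21}.
\end{itemize}

\begin{thm}\label{twisted}
Let $o\in(Z,\D)$ be a local klt pair with rational coefficients. Let $\fa_\bullet$ be a graded sequence of $\fm$-primary ideals, and let $s\in\Q_{>0}$. Assume that $a(w)=A(w)-s\,w(\fa_\bullet)$ is bounded below by a positive multiple of $A(w)$. Then $a^n\vol$ has a unique minimizer on $\Val^*_{Z,o}$ up to scaling, and this minimizer is special.
\end{thm}

\begin{proof}
Put $a_j(w)=A(w)-2^{-j}s\,w(\fa_{2^j})$. These functions increase to $a$. By (V2), there is $\ep>0$ with $a_j\ge2\ep A$ for all large $j$. By Lemma \ref{sum} they are then admissible for $X=Z$ and $L=0$. On each ray, $e^a\vol$ is smallest where $a=n$. So the first assertion follows from Theorem \ref{exist}.

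By Lemma \ref{descent} we may assume that $\cO$ is complete and $k=\bar k$. Put $\kappa_j=\inf a_j^n\vol$, which is a bounded sequence. We will find $D$ and $D$-bounded special valuations $v_j$ with
\begin{equation}\label{goal}
a_j(v_j)\le n+\frac n{\ep j},\qquad n^n\vol(v_j)\le\kappa_j+\frac1j .
\end{equation}
By Theorem \ref{exist}, the ratio of $v_j$ to the minimizer then tends to $1$ uniformly, and Lemma \ref{limit} finishes the proof.

Fix a large $j$. The formula $\vol(w)=\lim e(\fa_r(w))/r^n$ of \cite{Cut14} provides a valuation $w$ and an $\fm$-primary ideal $\fc$ with
\[
\bigl(a_j(w)/w(\fc)\bigr)^ne(\fc)\le\kappa_j+1/j.
\]
Apply Proposition \ref{approx} to generators of $\fc$ and $\fa_{2^j}$. On $Z^\dagger$ we obtain a function $a_j^\dagger\ge2\ep A$. The valuation corresponding to the retraction of $w$ shows that $\inf(a_j^\dagger)^n\vol\le\kappa_j+1/j$.

Averaging the divisors of many general elements of $\fa_{2^j}^\dagger$, we obtain a positive rational combination $\Theta$ of effective principal divisors with
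\[
\ep A\le a_j^\dagger-A/j\le A_{Z^\dagger,\D^\dagger+\Theta}\le a_j^\dagger.
\]
Let $v$ be the minimizer given by (S1) for $(Z^\dagger,\D^\dagger+\Theta)$, scaled to have log discrepancy $n$ for this pair. Then
\[
A(v)\le n/\ep,\qquad a_j^\dagger(v)\le n+\frac n{\ep j},\qquad \ep^nc_0\le n^n\vol(v)\le\kappa_j+\frac1j.
\]

Let $(Z_0,\D_0+\Theta_0;\xi)$ be its degeneration. The divisor $\Theta_0$ is $\Q$-Cartier, so $(Z_0,\D_0)$ is klt. The coefficients of $\D_0$ are sums of coefficients of $\D$ and are less than $1$, so they lie in a fixed finite set. By (S1) and (R),
\[
\hvol(Z_0,\D_0)\ge\hvol(Z_0,\D_0+\Theta_0)=n^n\vol(\xi)\ge\ep^nc_0,\qquad A_{Z_0,\D_0}(\xi)\le n/\ep .
\]
By (S2), the cones $(Z_0,\D_0;\xi)$ are bounded, independently of $j$ and $c$. A minimal homogeneous generator has order one at the vertex. So (S3) bounds its weight by a constant $D_1$. A generator of weight $t$ belongs to a set of $n$ algebraically independent generators, whence $\vol(\xi)\ge1/(tD_1^{n-1})$. This bounds $t$ from below.

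Thus $v$ is $D$-bounded, with $D$ independent of $j$ and $c$. Now take $c$ large in terms of $D$ and $j$, and let $v_j$ be the valuation on $\cO$ given by Lemma \ref{transfer}. It is special, $\vol(v_j)=\vol(v)$, and $v_j(\fa_{2^j})=v(\fa_{2^j}^\dagger)$. By Lemma \ref{discrepancy}, $A(v_j)=A(v)$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\fa_\bullet=\fa_\bullet(u)$, so that $w(\fa_\bullet)=\inf_{\fm\setminus0}w/u$. Choose $0<\ep<\min\{1/K,A(u)\}$ such that $s=A(u)-\ep$ is rational. By (i), $A(w)\ge A(u)w(\fa_\bullet)$ for all $w$, so Theorem \ref{twisted} applies. Let $w$ be the minimizer, scaled so that $w(\fa_\bullet)=1$. Then $w\ge u$, and $w$ is $G$-invariant by uniqueness. With $\delta=A(w)-A(u)\ge0$, condition (ii) gives
\[
\ep^n\vol(u)\ge(\ep+\delta)^n\vol(w)\ge\Bigl(\frac{\ep+\delta}{1+K\delta}\Bigr)^n\vol(u).
\]
Since $K\ep<1$, we get $\delta=0$. Hence $w=u$ by (ii).
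\end{proof}

\subsection{Finite generation for minimizers}

\begin{proof}[Proof of Theorem \ref{general}]
By Theorem \ref{exist} and Proposition \ref{admissible}, there is a unique minimizer $v=v_0$. We use the construction of Section \ref{construction}, choosing the $\Gamma_i$ so that $v(\Gamma_i)=0$.

Let $w,\beta,\delta$ be as in Proposition \ref{growth}. Then
\begin{equation}\label{lip}
|w(s)-v(s)|\le K\delta\,(v(s)+m)\qquad(0\ne s\in R_m).
\end{equation}
Hence $|w(g)-v(g)|\le C_g\delta$ for each nonzero rational function $g$. The value of $w$ on a very ample divisor of $Y$ is $-\min w(g_j)$, for finitely many fixed functions $g_j$. So the same kind of estimate holds for every divisor on $Y$. In particular $|w(F')-v(F')|\le C\delta$, with $C$ independent of $\ep$ and $w$. Fix $\ep$ with $(2K+C+1)\ep\le\frac12$.

For some fixed $m$ and $s_0\in R_m$, all elements of $H^0(Y,qN)$ have the form $s/s_0$ with $s\in R_m$. The condition $v(\Gamma_i)=0$ fixes the value $v(s)$ of the corresponding numerator. Thus \eqref{lip} gives $w(\Gamma_i)\le C'\delta$, with $C'$ independent of $i$, $p$ and $w$. At most $n$ of the $\Gamma_i$ contain the center of $w$. So we can fix $p$ such that $w(\Gamma)\le\ep\delta$ for all such $w$.

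We now verify Theorem \ref{criterion} for $u=v+1$ on the cone over $(X,\D')$, with $G=\Q^*$. By \eqref{cone} and the remarks following it, it suffices to consider homogeneous valuations $w+b\ge u$. Then $b\ge1$. Put $\beta=(b-1)/(1-2\ep)$. By (P) and \eqref{sandwich}, $w+\beta\ge v$ on $|L|_\Q$. The difference of log discrepancies on the cone is
\begin{align*}
\delta'&=A_{X,\D'}(w)-A_{X,\D'}(v)+b-1\\
&=\delta-2\ep\beta-\ep\bigl(w(F')-v(F')\bigr)-w(\Gamma)\ \ge\ \delta/2\ \ge\ 0 .
\end{align*}
This is (i). Since $b-1\le\beta$, Proposition \ref{growth} and (P) give
\[
w+b\le(1+2K\delta')(v+1)\quad\text{on }|L'|_\Q.
\]
This is (ii) on homogeneous elements of positive degree. It follows for $g\in\cO$ by testing on $g^rs$ with $r\to\infty$, and then for all elements by homogeneity.

So $u$ is special. Its graded ring is the graded ring of $v$ on the anti-canonical ring of $(X,\D')$. Finally, $u$ is Abhyankar, hence so is its restriction $v$. Thus $v$ is quasi-monomial.
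\end{proof}

For an ordinary log Fano fibration germ with rational coefficients, the verification above works with $\ep=0$, $\Gamma=0$ and $\D'=\D$.

\begin{proof}[Proof of Theorem \ref{pointed}]
By Lemma \ref{sum} for $\cO_{X,x}$, the function $A_{X,\D}$ is admissible on the given set of valuations. Theorem \ref{exist} gives a unique minimizer $v$.

Suppose that $v$ is centered at $x$. Let $w\ge v$ on $\cO_{X,x}$, and put $\delta=A(w)-A(v)$. By Proposition \ref{growth}, $\delta\ge0$ and \eqref{lip} holds. Given $0\ne g\in\fm_x$, put $j=\lceil2v(g)/v(\fm_x)\rceil$. There is $s\in R_m$ with $m\le Cv(g)$ whose local equation is $g$ modulo $\fm_x^j$. Then $v(s)=v(g)$, and
\[
\min\{w(g),2v(g)\}\le w(s)\le(1+K'\delta)v(g),\qquad K'=K(1+C).
\]
This proves (ii) when $K'\delta<1$. The general case follows by repeatedly applying Lemma \ref{sum} to $\frac12v$ and $\frac12w$. So $v$ is special by Theorem \ref{criterion}.

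For the last assertion, use the notation of the proof of Lemma \ref{volume}(2), with $b$ an integer. Fix $N$. If the center of $w\in\Val^*_{X,o}$ has positive dimension, choose $N$ distinct closed points $x_i$ in it. Choose closed points $y_i$ over them in the center on $Y$. For some $q'$ depending on $N$ but not on the points, there are $\tau_i\in R_{q'}$ that are nonzero at $x_i$ and vanish to order $b+2$ at the other points.

The subspaces $\tau_i^jH^0(Y,jH_Y)$ provide $N\binom{n+j}{n}$ sections, any nontrivial combination of which has order at most $(b+1)j$ at some $y_i$. As in Lemma \ref{volume}, the weighted volume of $w$ for $rL$ is then at least $cN$ once $r>q+q'$. Here $c>0$ is independent of $N$ and $w$. On the other hand, a fixed valuation $w_0$ centered at $x$ has weighted volume at most $n!\,e^{A(w_0)}\vol(w_0)$ for every $r$. Taking $N$ large finishes the proof.
\end{proof}

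\subsection{K-semistable degenerations}

\begin{prop}\label{semistable}
Let $(X,\D)\to Z\ni o$ be a log Fano fibration germ with rational coefficients. Over $\bar k$, its minimizer $v_0$ induces a K-semistable polarized log Fano fibration germ.
\end{prop}

\begin{proof}
By Lemma \ref{descent}, we may assume that $\cO$ is complete and $k=\bar k$. We have shown that $u=v_0+1$ is special on the cone. Choose nearby rational weights with the same initial ideals, and let $\mathcal X$ be the $\Proj$ of the extended Rees algebra. Its central fiber $X_0$ is a normal, prime, principal divisor. The sheaf $\cO_{\mathcal X}(1)$ agrees with $-l(K_{\mathcal X}+\D_{\mathcal X})$ off $X_0$, hence everywhere. Moreover, $\mathcal X$ is regular at the codimension one points of $X_0$. By adjunction, the klt degeneration of the cone is the relative cone over $(X_0,\D_0)$. So $(X_0,\D_0,\xi_0)\to Z_0\ni o$ is a polarized log Fano fibration germ.

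Consider an equivariant special test configuration of it, with central fiber $(X_1,\D_1)$ and coweight $\zeta$. Its Ding invariant is the derivative at $t=0$ of $\log\W_{X_1}(\xi_0+t\zeta)$; see the proof of \cite[Theorem 6.20]{HMQ}. Lift homogeneous generators of the anti-canonical ring of $X_1$ to homogeneous elements of $R$. Let $\bu$ be their values under $u$, and let $\mathbf z$ be their $\zeta$-weights.

By Corollary \ref{perturb}, for small $t>0$ the weights $\bu+t\mathbf z$ define a homogeneous special valuation $v_t+b_t$ whose degeneration is the cone over $(X_1,\D_1)$. Degeneration preserves Hilbert functions. It also preserves the log discrepancy, by Lemma \ref{discrepancy} and \eqref{cone}. Hence
\[
\W_{X_1}(\xi_0+t\zeta)=\W_X(v_t)\ge\W_X(v_0)=\W_{X_1}(\xi_0).
\]
So the Ding invariant is nonnegative.
\end{proof}

\subsection{Big anti-canonical classes}

\begin{proof}[Proof of Theorem \ref{main}]
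Assume (c). There is $D\in|L|_\Q$ with $(X,\D+D)$ klt. For small rational $\ep>0$, the pair $(X,\D+(1+\ep)D)$ is klt and its log canonical divisor is $\Q$-linearly equivalent to $\ep L$. So $R$ is finitely generated. Let $(X^+,\D^+)$ be the ample model of $L$, and let $F$ be the fixed part of $|L|_\Q$ on a common resolution. Then
\[
A_{X^+,\D^+}(v)=A_{X,\D}(v)-v(F)\ge A_{X,\D+D}(v),
\]
so $(X^+,\D^+)$ is log Fano over $Z$. The filtration of $v$ on $R$ is also shifted by $v(F)$. Hence the two germs have the same functional $\W$. Now (b) and (1)--(3) follow from Theorem \ref{general}, and (4) follows from Proposition \ref{semistable}. Every algebraic K-semistable polarized log Fano fibration germ has a unique K-polystable special degeneration \cite[Theorem 6.19]{HMQ}. This gives (5).

Lemma \ref{volume}(2) shows that (b) implies (a).

Finally, assume that (c) fails. We show that $\inf\W=0$. Since $L$ is big, $(X,\D+D)$ is not klt for any $D\in|L|_\Q$. Let $\mathfrak b_m$ be the base ideal of $|mL|$. By Bertini's theorem, the compact sets $\{v\mid A(v)\le1,\ v(\mathfrak b_m)\ge m\}$ are nonempty. They decrease along divisibility. So there is a valuation $v$ centered on $X$ with
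\[
A(v)\le1\le v(D)\qquad\text{for all }D\in|L|_\Q.
\]
As $v$ is nontrivial and $L$ is big, some $D_0=L+\frac1{m_0}\dv s$ in $|L|_\Q$ has $v(D_0)>1$.

Choose $w\in\Val^*_{X,o}$ centered at a closed point $x$ of the center of $v$. For $\lambda>0$, Lemma \ref{sum} gives $u_\lambda\ge\lambda v+w$ on $\cO_{X,x}$ with $A(u_\lambda)\le\lambda+A(w)$. Then $u_\lambda\in\Val^*_{X,o}$, and
\[
\W(u_\lambda)\le e^{A(w)}\int_0^\infty e^{-t}\vol(u_\lambda;t+\lambda)\,dt,\qquad \vol(u_\lambda;t+\lambda)\le\vol(w;t).
\]
Fix $t>0$ and a small $\theta>0$, and put $j=\lfloor\theta m/m_0\rfloor$. For large $\lambda$ and $m$, the module $\cF_{u_\lambda}^{m(t+\lambda)}R_m$ contains $\cF_w^{mt}R_m+s^jR_{m-jm_0}$. For general $t$ and $\theta$, this gives
\[
\limsup_{\lambda\to\infty}\vol(u_\lambda;t+\lambda)\le\vol(w;t)-(1-\theta)^n\vol\Bigl(w;\frac{t-\theta w(D_0)}{1-\theta}\Bigr).
\]
At continuity points of $\vol(w;\cdot)$, the right side tends to $0$ with $\theta$. By dominated convergence, $\W(u_\lambda)\to0$. Hence (a) implies (c).
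\end{proof}

\end{document}
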